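\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\enspace}}{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfc}{{\bf c}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfw}{{\bf w}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfy}{{\bf y}}
\newcommand{\bfz}{{\bf z}}
\newcommand{\zero}{{\bf 0}}

\begin{document}

\title{On the minimum size of generic erasure correcting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A generic $(r,m)$-erasure correcting set prescribes, for all binary linear
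codes of codimension $r$ at once, parity checks with which iterative decoding
recovers every correctable pattern of at most $m$ erasures. Let $F(r,m)$ be the
least size of such a set. The best upper bounds known so far have the order
$\min\{2^r,r2^m\}$.

First we show that this order is not the true one: for all $m<r$, a union of
randomly chosen affine subspaces gives $F(r,m)=O((r-m)^{3/2}r^{1/2}2^m)$. Then
we prove that $F(r,m)\geq r2^m/(6m)$ for all $m\leq r$. This determines
$F(r,m)$ up to a factor $6m$, where the gap for large $r$ used to be
exponential in $m$. Finally we prove the conjecture of Hollmann and Tolhuizen
that $F(r,r-1)=2^{r-1}-1$ for all $r\geq3$, and we show that the optimal set is
unique up to equivalence.
\end{abstract}

\section{Introduction}

This paper concerns the number of parity checks needed to decode erasures
iteratively. The decoder holds a list of parity checks for a binary linear
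code. As long as one of them involves exactly one erased position, it uses that
check to restore the position \cite{Di}. An erasure pattern is called {\em
correctable\/} if it contains the support of no nonzero codeword. Other patterns
defeat every decoder, but with a short list the iterative decoder can get stuck
on correctable patterns too.

Weber and Abdel-Ghaffar \cite{WA} gave a list for the Hamming code that handles
all correctable patterns of size three. Hollmann and Tolhuizen \cite{HT}
observed that such a list can be transferred to every code of the same
codimension. They called $\cA\subseteq\F_2^r$ {\em generic $(r,m)$-erasure
correcting\/} if, for every parity check matrix $H$ with $r$ independent rows,
the checks $\bfa H$ with $\bfa\in\cA$ decode all correctable patterns of size at
most $m$. Their main theorem states that for $2\leq m\leq r$ the set
\[ \cA_{r,m}=\{\bfa\in\F_2^r \mid a_1=1,\ \wt(\bfa)\leq m\}, \]
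of size $\sum_{i=0}^{m-1}\binom{r-1}{i}$, has this property. Writing $F(r,m)$
for the least possible size, they proved that $F(r,r)=2^{r-1}$ and conjectured
that $F(r,r-1)=2^{r-1}-1$.

In later work \cite{HT2,HT3} they showed by choosing vectors at random that
$F(r,m)$ is linear in $r$ for fixed $m$. The best general bounds that we know
are those of Ahlswede and Aydinian \cite{AA}. For $4\leq m<r$ they give
\begin{equation}\label{oldlow}
F(r,m)\geq\max\{2^{m-1}+r-m,\ 2^{\lfloor m/2\rfloor-1}(r-m+2)\},
\end{equation}
and for $2\leq m<r$ they give
\begin{equation}\label{oldup}
F(r,m)<\frac{rm-\log_2 m!}{-\log_2(1-m2^{-m})}.
\end{equation}
The right-hand side of (\ref{oldup}) has the order $r2^m$, and the refinements
in \cite{AA} do not go below the order $\min\{2^r,r2^m\}$. So for large $r$ the
known lower and upper bounds differ by a factor of roughly $2^{m/2}$.

Our purpose is to improve the bounds on both sides and to settle the conjecture.
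Section~\ref{Sec:not} fixes the notation, and Section~\ref{Sec:prop} restates
the problem in terms of quotient spaces. In Section~\ref{Sec:constr} we obtain,
for $k=r-m\geq1$, generic sets of size at most
\[ 10(k+1)\lceil\sqrt{kr}\,\rceil\,2^m . \]
This is smaller than all earlier bounds by an unbounded factor when
$k\geq\frac12\log_2r+2\log_2\log_2r$ and $k=o(r^{1/3})$. In particular, neither
$\cA_{r,m}$ nor a random set of vectors is close to optimal there. We also give
a small improvement of (\ref{oldup}) for $m=3$.

Section~\ref{Sec:opt} contains the lower bounds. We prove that
\[ F(r,m)\geq 2^{m-3}\max\{\sqrt{k+1},\ 2(k+1)/m\} \qquad (4\leq m\leq r), \]
which removes the exponential gap. Then we prove that for every $r\geq3$ the set
$\cA_{r,r-1}$ is optimal, and is the only optimal set up to equivalence. Our
bounds do not determine the order of $F(r,m)$ in general, and in
Section~\ref{Sec:concl} we describe what is left open.

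\section{Notations and definitions}\label{Sec:not}

All vector spaces are over $\F_2$. Row vectors are printed in boldface,
$\wt(\bfx)$ is the number of ones in $\bfx$, and $\bfx\cdot\bfy$ is the usual
inner product. A {\em hyperplane\/} is a linear subspace of codimension one, and
an {\em affine hyperplane\/} is the complement of a hyperplane.

By \cite[Propositions 3.2 and 3.5]{HT}, the decoding property described in the
introduction is equivalent to the following condition, which we take as our
definition.

\begin{defi}
Let $1\leq m\leq r$. A set $\cA\subseteq\F_2^r$ is {\em generic $(r,m)$-erasure
correcting\/} if for every $r\times m$ matrix $M$ of rank $m$, some
$\bfa\in\cA$ satisfies $\wt(\bfa M)=1$. The least size of such a set is denoted
by $F(r,m)$.
\end{defi}

The property is kept if we add vectors to $\cA$, delete the zero vector, or
apply an invertible linear map. Two sets that differ by an invertible linear map
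are called {\em equivalent}. Throughout, $k$ stands for $r-m$.

\section{Generic sets and quotient spaces}\label{Sec:prop}

Here we collect two known facts. The first one is a form of
\cite[Proposition 3]{AA}, and nearly all our arguments start from it.

\begin{prop}\label{quot}
For $\cA\subseteq\F_2^r$, the following statements are equivalent.

(i) $\cA$ is generic $(r,m)$-erasure correcting.

(ii) For every surjective linear map $\pi:\F_2^r\to\F_2^m$, the vectors outside
$\pi(\cA)$ do not span $\F_2^m$.

(iii) For every $k$-dimensional subspace $K$ of $\F_2^r$, the cosets of $K$ that
are disjoint from $\cA$ do not span $\F_2^r/K$.

\noindent In particular, $F(r,m)\geq2^{m-1}$.
\end{prop}
\begin{proof}
Statement (i) says that for no surjective $\pi$ do all unit vectors lie outside
$\pi(\cA)$. Any basis of $\F_2^m$ can be mapped to the unit vectors by an
automorphism, so this is the same as (ii). Taking $K=\ker\pi$ shows that (ii)
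and (iii) are equivalent. By (ii), $\pi(\cA)$ contains an affine hyperplane of
$\F_2^m$, which gives the last claim.
\end{proof}

\begin{prop}[\cite{HT,HT2}]\label{rand}
For $1\leq m\leq r$ we have $r\leq F(r,m)\leq r2^m$.
\end{prop}
\begin{proof}
A generic set spans $\F_2^r$ by \cite[Proposition 3.7]{HT}. For the upper bound,
take $r2^m$ independent uniformly random vectors. They all fail for a given $M$
with probability $(1-m2^{-m})^{r2^m}\leq\exp(-rm)$, and there are fewer than
$2^{rm}$ matrices $M$.
\end{proof}

\section{A construction from affine subspaces}\label{Sec:constr}

Unions of subspaces are a familiar way to build blocking sets, see \cite{FS},
and \cite{HN} for a random version. We use affine subspaces that are all
parallel to one fixed subspace of small codimension. Each of them, if it is in
general position, meets all cosets of $K$ that lie above one point of a much
smaller quotient space. It is then enough to verify the spanning condition in
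that small space.

\begin{theo}\label{upper}
Let $1\leq m<r$ and $k=r-m$. There is a generic $(r,m)$-erasure correcting set
of size at most
\[ 10(k+1)\lceil\sqrt{kr}\,\rceil\,2^m . \]
\end{theo}
\begin{proof}
Put $t=\lceil\sqrt{kr}\,\rceil$. Since $r>k\geq1$, we have $t\geq k+1\geq2$. If
$r<t+2k$, then $r<3t$ and Proposition~\ref{rand} suffices. So assume that
$r\geq t+2k$. Put $s=t+k$ and write
\[ \F_2^r=Y\times Z,\qquad Y=\F_2^s,\qquad Z=\F_2^{r-s}. \]
Note that $\dim Z\geq k$.

For $0\leq i\leq k$, a {\em block of level $i$\/} is a set $\{\bfy\}\times D$,
where $\bfy\in Y$ and $D$ is a subspace of codimension $i$ in $Z$. It has
$2^{m-t-i}$ elements. For each $i$ we choose $10t2^{t+i}$ blocks of level $i$,
uniformly and independently, and we let $\cA$ be the union of all chosen blocks.
Then $|\cA|\leq10(k+1)t2^m$.

A {\em test of level $i$\/} consists of an $i$-dimensional subspace $L$ of $Z$,
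a $(k-i)$-dimensional subspace $P$ of $Y$, and cosets $C_1,\ldots,C_d$ of $P$
that form a basis of $Y/P$. Here $d=t+i$. A block $\{\bfy\}\times D$ of level
$i$ {\em passes\/} this test if
\[ \bfy\in C_1\cup\cdots\cup C_d \qquad\mbox{and}\qquad D+L=Z. \]
We claim that, with positive probability, every test is passed by a chosen block
of its level.

For a random block the two conditions are independent, and the first has
probability $d2^{-d}$. For the second, view $D$ as the kernel of a uniformly
random surjective linear map $Z\to\F_2^i$. Then $D+L=Z$ exactly when this map is
bijective on $L$. An unrestricted random linear map is bijective on $L$ with
probability $\prod_{j=1}^i(1-2^{-j})>1/4$. Such a map is surjective, so
conditioning on surjectivity does not lower the probability. Hence a given test
is passed by no chosen block with probability at most
\[ (1-d2^{-d}/4)^{10t2^d}\leq\exp(-5td/2)\leq\exp(-5t^2/2). \]
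The space $L$ is determined by $i\leq k$ vectors of $Z$, and $P,C_1,\ldots,C_d$
together are determined by $s$ vectors of $Y$. As $kr\leq t^2$ and $s<2t$, the
number of tests of level $i$ is at most
\[ 2^{k(r-s)+s^2}=2^{kr+st}\leq 8^{t^2}. \]
Since $8\exp(-5/2)<2/3$, the probability that some test is not passed is at most
$(k+1)(2/3)^{t^2}\leq t(2/3)^{t^2}<1$. This proves the claim, and we fix blocks
for which all tests are passed.

Now we verify condition (iii) of Proposition~\ref{quot}. Let $K$ be a
$k$-dimensional subspace of $Y\times Z$. Let $P$ be its projection on $Y$, let
$L=\{\bfz\mid(\zero,\bfz)\in K\}$, and put $i=\dim L$, so that $\dim P=k-i$.
Suppose that the cosets of $K$ disjoint from $\cA$ span $\F_2^r/K$. The linear
map $(\bfy,\bfz)+K\mapsto\bfy+P$ is onto $Y/P$. So among these cosets there are
$K_1,\ldots,K_d$ whose projections $C_1,\ldots,C_d$ form a basis of $Y/P$.

Some chosen block $\{\bfy\}\times D$ passes the test $L,P,C_1,\ldots,C_d$, say
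with $\bfy\in C_j$. Then $(\bfy,\bfz)\in K_j$ for some $\bfz$. Write
$\bfz=\bfz'+\bfz''$ with $\bfz'\in D$ and $\bfz''\in L$. The vector
$(\bfy,\bfz')$ lies both in $K_j$ and in the block, which contradicts
$K_j\cap\cA=\emptyset$.
\end{proof}

To compare this with earlier work, let $r\to\infty$ and $k=o(r)$. Then
$|\cA_{r,m}|\sim2^{r-1}$, and the bound (\ref{oldup}) is asymptotic to
$r2^m\ln2$. The bound in Theorem~\ref{upper} is $O(k^{3/2}r^{1/2}2^m)$, so we
obtain the following.

\begin{cor}\label{gain}
Let $r\to\infty$ and $k=r-m\geq\frac12\log_2r+2\log_2\log_2r$. Then
$F(r,m)=o(2^r)$. If also $k=o(r^{1/3})$, then $F(r,m)=o(\min\{2^r,r2^m\})$.
\end{cor}

The earlier bounds give $F(r,m)=o(2^r)$ only if $k-\log_2r\to\infty$. For
$k=\lceil\log_2r\rceil$ the gain is a factor of order
$r^{1/2}/(\log r)^{3/2}$.

At the other end of the range, (\ref{oldup}) gives
$F(r,3)<3r/\log_2(8/5)=4.424\ldots r$. The standard device of expurgation
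improves this slightly.

\begin{prop}\label{three}
For all sufficiently large $r$ we have $F(r,3)\leq4.41r$.
\end{prop}
\begin{proof}
Let $h$ be the binary entropy function and let $\delta=0.227$. Then
$h(\delta)<0.7728$, so $\eta=1-\delta-h(\delta)$ is positive. Put
$n=\lfloor4.41r\rfloor$, so that $r\leq\delta n$ for large $r$, and choose
$\bfa_1,\ldots,\bfa_n\in\F_2^r$ uniformly and independently.

The probability that some $\bfu\neq\zero$ has $\bfa_i\cdot\bfu=1$ for at most
$\delta n$ indices $i$ is at most $2^{r+(h(\delta)-1)n}\leq2^{-\eta n}$. If there
is no such $\bfu$, then for every $r\times3$ matrix $M$ of rank three, more than
$\delta n$ of the vectors $\bfa_iM$ have odd weight; take for $\bfu$ the sum of
the columns of $M$.

For fixed $M$ and $w>\delta n$, the probability that exactly $w$ of the
$\bfa_iM$ have odd weight and that none has weight one equals
$\binom nw2^{-n-2w}$. This is at most $2^{(h(\delta)-1-2\delta)n}$, because
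$h(x)-2x$ decreases for $x\geq1/5$. There are at most $2^{3\delta n}$ matrices
$M$. So the chosen set fails to be generic with probability at most
$(n+1)2^{-\eta n}$, which tends to zero.
\end{proof}

\section{Lower bounds and optimality}\label{Sec:opt}

In this section we first bound $F(r,m)$ from below for all $m$, and then we
treat the case $m=r-1$ exactly.

The second bound in (\ref{oldlow}) is proved in \cite{AA} by joining two
families of about $m/2$ linear forms, each of which omits a pattern on $\cA$. We
also join two families, but they have $m-1$ forms each and share all but one of
them. This turns the factor $2^{m/2}$ into $2^m$, at the price of a factor of
order $m$.

\begin{theo}\label{lower}
Let $4\leq m\leq r$ and $k=r-m$. Then
\[ F(r,m)\geq2^{m-3}\max\{\sqrt{k+1},\ 2(k+1)/m\}. \]
\end{theo}
\begin{proof}
Let $\cA$ be generic $(r,m)$-erasure correcting, and put
$\ell=\lfloor|\cA|/2^{m-3}\rfloor$. By Proposition~\ref{quot} we have
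$\ell\geq4$. Write $\F_2^r=Y\times Z$ with $Y=\F_2^{m-2}$ and $Z=\F_2^{k+2}$,
and put $\cA_\bfy=\{\bfz\mid(\bfy,\bfz)\in\cA\}$. Call $\bfy\in Y$ {\em light\/}
if $|\cA_\bfy|\leq\ell$. At most $|\cA|/(\ell+1)<2^{m-3}$ vectors are not light.
So more than half of the vectors in $Y$ are light, and the light vectors span
$Y$.

For light $\bfy$, let $W_\bfy$ be the set of all $\bfc\in Z$ for which
$\bfz\mapsto\bfc\cdot\bfz$ is constant on $\cA_\bfy$. This is a subspace of
codimension at most $\ell-1$. Let $S(\bfc)$ be the set of all light $\bfy$ with
$\bfc\in W_\bfy$. We make two observations.

(a) If $T$ is a set of light vectors and $|T|(\ell-1)\leq k$, then
$T\subseteq S(\bfc)$ for at least three nonzero $\bfc$. Indeed, the intersection
of the spaces $W_\bfy$ with $\bfy\in T$ has dimension at least two.

(b) There are no distinct nonzero $\bfc_1,\bfc_2$ such that $S(\bfc_1)$ and
$S(\bfc_2)$ are both nonempty and together span $Y$. To see this, suppose
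otherwise and consider the surjective map
\[ \pi(\bfy,\bfz)=(\bfy,\ \bfc_1\cdot\bfz,\ \bfc_2\cdot\bfz)\in\F_2^m . \]
Let $U$ be the span of the vectors outside $\pi(\cA)$. For $\bfy\in S(\bfc_1)$
there is an $\alpha\in\F_2$ such that neither $(\bfy,\alpha,0)$ nor
$(\bfy,\alpha,1)$ is in $\pi(\cA)$. Hence $(\zero,0,1)\in U$, and likewise
$(\zero,1,0)\in U$. It follows that $(\bfy,0,0)\in U$ for all
$\bfy\in S(\bfc_1)\cup S(\bfc_2)$. So $U=\F_2^m$, contrary to
Proposition~\ref{quot}.

Now split a basis of $Y$ consisting of light vectors into two nonempty parts,
each of size at most $m/2$. By (a) and (b), one of the parts $T$ satisfies
$|T|(\ell-1)\geq k+1$. Therefore $\ell\geq2(k+1)/m$.

Next suppose that $\ell(\ell-1)\leq k$. Every $W_\bfy$ contains at least
$2^{k+3-\ell}-1\geq2^{k+2-\ell}$ nonzero vectors, which is more than a fraction
$2^{-\ell}$ of the nonzero vectors of $Z$. By averaging, some $\bfc_1\neq\zero$
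has $|S(\bfc_1)|>2^{m-3-\ell}$. So $S(\bfc_1)$ is nonempty, and its span has
codimension at most $\ell$ in $Y$. Hence there is a nonempty set $T$ of at most
$\ell$ light vectors such that $S(\bfc_1)\cup T$ spans $Y$. By (a), there is a
nonzero $\bfc_2\neq\bfc_1$ with $T\subseteq S(\bfc_2)$, and this contradicts
(b). We conclude that $\ell^2\geq k+1$. As $|\cA|\geq2^{m-3}\ell$, the theorem
follows.
\end{proof}

\begin{cor}\label{uniform}
For all $1\leq m\leq r$,
\[ \frac{r2^m}{6m}\leq F(r,m)\leq r2^m . \]
\end{cor}
\begin{proof}
The upper bound, and the lower bound for $m\leq3$, follow from
Proposition~\ref{rand}. For $m\geq4$, Proposition~\ref{quot} and
Theorem~\ref{lower} give $F(r,m)\geq2^{m-2}\max\{2,r/m-1\}$. Now use that
$\max\{2,x-1\}\geq2x/3$ for all $x$.
\end{proof}

We turn to \cite[Conjecture 5.5]{HT}. It is stated there for $r\geq2$, but the
value $r=2$ has to be excluded since $F(2,1)=2$.

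\begin{theo}\label{conj}
For $r\geq3$ we have $F(r,r-1)=2^{r-1}-1$. The generic $(r,r-1)$-erasure
correcting sets of this size are exactly the sets obtained by deleting one
vector from an affine hyperplane. They are all equivalent to $\cA_{r,r-1}$.
\end{theo}

For the proof we pass to the complement of $\cA$. Let $V$ be a vector space with
$N$ elements and let $\cB\subseteq V$. For $\bfv\neq\zero$ put
$\cB_\bfv=\cB\cap(\cB+\bfv)$. We call $\bfv$ {\em good for $\cB$ in $V$\/} if
$\cB_\bfv\cup\{\bfv\}$ spans $V$, and {\em bad\/} otherwise. The set $\cB_\bfv$
is the union of the cosets of $\{\zero,\bfv\}$ inside $\cB$. So by
Proposition~\ref{quot}, a set $\cA\subseteq\F_2^r$ is generic $(r,r-1)$-erasure
correcting if and only if every nonzero vector is bad for
$\F_2^r\setminus\cA$.

A {\em clique\/} is a subset of $V$ in which the sum of any two distinct
elements is good. We write $\omega(\cB,V)$ for the largest size of a clique.

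\begin{lem}\label{basic}
Let $H$ be a hyperplane of $V$.

(i) If $\cB_\bfv\cup\{\bfv\}\subseteq H$ for some $\bfv\neq\zero$, then
$|\cB\setminus H|\leq N/4$.

(ii) If $|\cB|>3N/4$, then every nonzero vector is good, and $\omega(\cB,V)=N$.

(iii) We have $\omega(\cB,V)\geq(2|\cB\setminus H|/N)\,\omega(\cB\cap H,H)$.
\end{lem}
\begin{proof}
In (i), the set $V\setminus H$ splits into $N/4$ pairs $\{\bfx,\bfx+\bfv\}$, none
of which lies in $\cB$. Part (ii) follows from (i).

For (iii), let $T$ be a largest clique for $\cB\cap H$ in $H$. By averaging over
$\bfx\notin H$, some set $T'=(T+\bfx)\cap\cB$ has at least
$2|T||\cB\setminus H|/N$ elements. Let $\bfv$ be the sum of two distinct elements
of $T'$. Then $(\cB\cap H)_\bfv\cup\{\bfv\}$ spans $H$, and $\cB_\bfv$ contains
these two elements, which lie outside $H$. So $T'$ is a clique for $\cB$ in $V$.
\end{proof}

The next lemma is proved by a density increment on hyperplanes.

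\begin{lem}\label{clique}
If $|\cB|=N/2+t$ with $0<t<N/2$, then $\omega(\cB,V)>4t^2/N$.
\end{lem}
\begin{proof}
We use induction on $\dim V$. If all nonzero vectors are good, then
$\omega(\cB,V)=N$ and we are done. Otherwise, Lemma~\ref{basic}(i) gives a
hyperplane $H$ with $|\cB\setminus H|=N/4-s$ and $s\geq0$. Then
$|\cB\cap H|=N/4+t+s$, so $t+s\leq N/4$. We have
\[ \omega(\cB\cap H,H)\geq8(t+s)^2/N . \]
This holds with strict inequality by induction if $t+s<N/4$, and it holds by
Lemma~\ref{basic}(ii) if $t+s=N/4$. Moreover,
\[ (1-4s/N)(t+s)=t+s\,(1-4(t+s)/N)\geq t . \]
So Lemma~\ref{basic}(iii) yields
\[ \omega(\cB,V)\geq(1-4s/N)\cdot4(t+s)^2/N\geq4t(t+s)/N\geq4t^2/N . \]
The last inequality is strict if $s>0$, and the first one is strict if $s=0$ and
$t<N/4$.

There remains the case $s=0$, $t=N/4$. Here $H\subseteq\cB$ and $|\cB|=3N/4$,
and we need a clique with more than $N/4$ elements. By Lemma~\ref{basic}(iii)
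and its proof, $\cB\setminus H$ is a clique of size $N/4$. If all vectors
outside $H$ are good, we can add $\zero$ to it. If some $\bfv\notin H$ is bad,
then Lemma~\ref{basic}(i) gives a hyperplane $H'\neq H$ with
$|\cB\setminus H'|\leq N/4$. Hence $H'\subseteq\cB$ and $\cB=H\cup H'$. Let $H''$
be the third hyperplane containing $H\cap H'$. For each nonzero $\bfv\in H''$,
the set $\cB_\bfv$ contains $V\setminus H''$, which spans $V$. So $H''$ is a
clique of size $N/2$.
\end{proof}

\begin{prop}\label{structure}
Let $N\geq8$, and let $\cB\subseteq V$ satisfy $\zero\in\cB$ and $|\cB|=N/2+1$.
If every nonzero vector is bad for $\cB$, then $\cB$ contains a hyperplane.
\end{prop}
\begin{proof}
Suppose that $\cB$ contains no hyperplane, so that $|\cB\setminus H|\geq2$ for
every hyperplane $H$. Put $\cA=V\setminus\cB$ and $\cB^*=\cB\setminus\{\zero\}$.
Then $|\cA|=N/2-1$ and $|\cB^*|=N/2$. We derive a contradiction in three steps.

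\medskip\noindent
{\em Step 1: every hyperplane $H$ satisfies $|\cB\cap H|\leq b$, where
$b=9N/32+1$.}

Write $|\cB\setminus H|=N/4-s$, so that $|\cB\cap H|=N/4+1+s$. We have to show
that $s\leq N/32$, and we may assume that $s\geq0$. As there are no good
vectors, $\omega(\cB,V)=1$.

If $|\cB\setminus H|\leq N/8$, then $|\cB\cap H|>\frac34|H|$, and parts (ii) and
(iii) of Lemma~\ref{basic} give $\omega(\cB,V)\geq|\cB\setminus H|\geq2$. Hence
$|\cB\setminus H|>N/8$, and part (iii) shows that $\omega(\cB\cap H,H)<4$. A
clique with three elements can be extended by the sum of its elements, so in
fact $\omega(\cB\cap H,H)\leq2$. Lemma~\ref{clique}, applied in $H$, now gives
$8(s+1)^2/N<2$, that is, $s+1<\sqrt N/2$. For $N=8,16,32,64,128$ this means that
$s\leq0,0,1,2,4$, respectively, and for $N\geq256$ we have $\sqrt N/2\leq N/32$.
In all cases $s\leq N/32$.

\medskip\noindent
{\em Step 2: counting defects.}

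For each $\bfv\neq\zero$, fix a hyperplane $H_\bfv$ containing
$\cB_\bfv\cup\{\bfv\}$. Thus
\begin{equation}\label{forced}
\bfx\in\cB\setminus H_\bfv\quad\Longrightarrow\quad\bfx+\bfv\in\cA .
\end{equation}
Call a pair $(\bfx,\bfv)$ with $\bfv\neq\zero$ a {\em defect\/} if
$\bfx\in\cB^*\cap H_\bfv$ and nevertheless $\bfx+\bfv\in\cA$. Define
\[ \varepsilon(\bfv)=\begin{cases}
 b-|\cB_\bfv| & \mbox{if }\bfv\in\cB^*,\\
 b-|\cB_\bfv|-1 & \mbox{if }\bfv\in\cA.
\end{cases} \]
The set $\cB\cap H_\bfv$ is the disjoint union of $\cB_\bfv$, the set of all
$\bfx$ for which $(\bfx,\bfv)$ is a defect, and, if $\bfv\in\cA$, the set
$\{\zero\}$. So by Step 1, there are at most $\varepsilon(\bfv)$ defects with
second entry $\bfv$; in particular $\varepsilon(\bfv)\geq0$. Since
$\sum_{\bfv\neq\zero}|\cB_\bfv|=|\cB|(|\cB|-1)$, the total number of defects is
at most
\begin{equation}\label{total}
E:=\sum_{\bfv\neq\zero}\varepsilon(\bfv)
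 =(N-1)b-\frac N2\Bigl(\frac N2+1\Bigr)-\Bigl(\frac N2-1\Bigr)
 =\frac{N(N-9)}{32}.
\end{equation}

\medskip\noindent
{\em Step 3: counting lines.}

A {\em line\/} is a set of three distinct nonzero vectors with sum $\zero$. Let
$n$ be the number of lines in $\cB^*$. A vector $\bfx\in\cB^*$ lies on exactly
$(|\cB_\bfx|-2)/2\leq(b-2)/2$ of them, and so
\begin{equation}\label{manylines}
6n=\sum_{\bfx\in\cB^*}(b-2-\varepsilon(\bfx))\geq\frac N2(b-2)-E .
\end{equation}

Fix a line $L\subseteq\cB^*$. We claim that at least $13N/48$ defects have their
first entry in $L$. For $\bfv\in V$, put
$J(\bfv)=\{\bfw\in L\mid\bfw+\bfv\in\cA\}$. Suppose that $|J(\bfv)|$ is odd, so
that $\bfv\neq\zero$. The set $L\setminus H_\bfv$ has even size, and by
(\ref{forced}) it is contained in $J(\bfv)$. Hence some $\bfw\in J(\bfv)$ lies in
$H_\bfv$, and $(\bfw,\bfv)$ is a defect.

So we count the vectors $\bfv$ for which $|J(\bfv)|$ is odd. Consider a coset of
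the subspace $L\cup\{\zero\}$ that contains $j$ elements of $\cA$. For $\bfv$ in
this coset, $|J(\bfv)|$ equals $j-1$ if $\bfv\in\cA$, and $j$ otherwise. This
gives the middle row of the following table.
\[ \begin{array}{c|ccccc}
j & 0&1&2&3&4\\ \hline
\mbox{number of $\bfv$ with $|J(\bfv)|$ odd} & 0&3&2&1&4\\
\frac13\bigl(5j-4\binom j2\bigr) & 0&5/3&2&1&-4/3
\end{array} \]
In each column, the middle entry is at least the bottom entry. Summing over all
cosets, we have $\sum j=|\cA|$ and
\[ \sum\binom j2=\frac12\sum_{\bfw\in L}|\cA\cap(\cA+\bfw)|
 =\frac12\sum_{\bfw\in L}(|\cB_\bfw|-2)\leq\frac32(b-2). \]
So the number of $\bfv$ with $|J(\bfv)|$ odd is at least
\[ \frac13\Bigl(5\Bigl(\frac N2-1\Bigr)-6(b-2)\Bigr)=\frac{13N}{48}+\frac13, \]
which proves the claim.

Now sum over all lines in $\cB^*$. Each defect is counted at most $(b-2)/2$
times, so $13Nn/48\leq(b-2)E/2$. Combining this with (\ref{manylines}), dividing
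by $b-2=(9N-32)/32$ and using (\ref{total}), we find that
\[ \frac N2\leq\frac E{b-2}+\frac{144E}{13N}
 =\frac{N(N-9)}{9N-32}+\frac{9(N-9)}{26}<\frac N9+\frac{9N}{26}<\frac N2 . \]
This is the desired contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{conj}:\enspace}
The set $\cA_{r,r-1}$ is the affine hyperplane $\{\bfa\mid a_1=1\}$ with the
all-one vector deleted, and it is generic by \cite[Theorem 4.1]{HT}. Every
affine hyperplane with one vector deleted is equivalent to it.

Conversely, let $\cA$ be generic $(r,r-1)$-erasure correcting with
$|\cA|\leq2^{r-1}-1$, and put $\cA'=\cA\setminus\{\zero\}$. Every set $\cA''$ of
$2^{r-1}-1$ nonzero vectors that contains $\cA'$ is generic. So by
Proposition~\ref{structure}, applied to its complement, $\cA''$ lies in an
affine hyperplane. By Proposition~\ref{quot}, $\cA'$ has two distinct elements
$\bfa$ and $\bfa'$. If $|\cA'|<2^{r-1}-1$, we could choose $\cA''$ to contain
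$\bfa+\bfa'$ as well, but an affine hyperplane contains no line. Therefore
$|\cA'|=2^{r-1}-1$, and $\cA=\cA'=\cA''$ is an affine hyperplane with one vector
deleted.\hfill$\Box$

\section{Concluding remarks}\label{Sec:concl}

Taken together, our results and Proposition~\ref{rand}, along with the bound
$F(r,m)\leq|\cA_{r,m}|\leq2^{r-1}$, show that for $4\leq m<r$ and $k=r-m$,
\[ c\Bigl(\sqrt k+\frac km\Bigr)\leq\frac{F(r,m)}{2^m}
 \leq C\min\{2^k,\ k^{3/2}r^{1/2},\ r\}, \]
where $c$ and $C$ are positive absolute constants. Thus
$\log_2(F(r,m)/r)=m+O(\log m)$, uniformly in $r$. We have not determined
$F(r,m)$ up to a constant factor in the whole range. The most obvious candidate
for the answer, $\min\{2^r,r2^m\}$, is ruled out by Corollary~\ref{gain}, but
$r2^m$ may still be the right order when $m\leq r/2$. For large $r$, a gap of
order $m$ also remains in the related problem on $m$-wise intersecting codes,
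see \cite{AA,CZ}.

For $k=0$ and $k=1$ the set $\cA_{r,m}$ is optimal, by \cite{HT} and
Theorem~\ref{conj}. By Corollary~\ref{gain} it is far from optimal once $k$ is a
little larger than $\frac12\log_2r$. We do not know where the change takes
place, nor whether $F(r,r-k)\sim2^{r-1}$ for every fixed $k\geq2$. Finally, the
blocks in Theorem~\ref{upper} are chosen at random, and an explicit choice of
comparable size would be of interest.

\end{document}
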